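# VCG Auction with Probabilistic Role Match: Exact Welfare Ratios for Interdependent Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a combinatorial auction with interdependent values, the worth of a bundle to one bidder depends on signals held by the others. For separable valuations that are submodular over signals (SOS), Eden, Feldman, Fiat, Goldner and Karlin (EC 2019) gave a truthful 4-approximation to the optimal welfare and a lower bound of 2. For the relaxed class of $d$-SOS valuations, their bounds are $2(d+1)$ and $\Omega(\sqrt d)$. We close both gaps. We study the VCG auction with *Probabilistic Role Match* (PRM-VCG), in which a lottery fixed in advance decides whose signals are consulted and who may be served. For every class of separable valuations that meets mild closure conditions, we prove that the best such lottery is optimal among all mechanisms, even Bayesian incentive compatible ones that know an independent prior. The optimal ratio is exactly $4$ for SOS valuations and exactly $4\sqrt d$ for $d$-SOS valuations. The upper bound also holds in single-parameter settings, where it shows that the optimal ratio is $\Theta(\sqrt d)$.

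**Keywords:** Auction Theory, Mechanism Design, Interdependent Values, Random Sampling

## 1. Introduction

Bidders often know only part of what determines their own values. A firm bidding for drilling rights would revise its estimate if it saw its rivals' surveys. In the interdependent values model [15], each bidder holds private signals, and her value is a public function of everyone's signals. With multi-dimensional signals, full efficiency is generically impossible even in Bayes-Nash equilibrium [12], so one must settle for approximation.

The main positive result for combinatorial auctions is due to Eden et al. [6]. They consider valuations that are *separable*, meaning the sum of a function of one's own signal and a function of the others' signals. They also require the valuations to be *submodular over signals*. Their Random Sampling VCG auction discards each bidder with probability $1/2$, estimates the values of the remaining bidders from the discarded signals, and runs VCG on the estimates. It is prior-free and universally ex-post incentive compatible, and it obtains a quarter of the optimal welfare.

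Their work leaves two gaps, which to our knowledge have remained open.

- **The constant.** The known lower bound is 2. Ratios below 4 are known for a single item [2, 14], but neither bound has moved for combinatorial auctions.
- **The dependence on complementarity.** For $d$-SOS valuations, where other signals may amplify the effect of a signal by a factor of at most $d$, the upper bound is $2(d+1)$ and the lower bound is $\Omega(\sqrt d)$.

Both gaps raise the same question. Is the loss from sampling an artifact of one design, or does every mechanism have to pay it?

Our approach to this question has a parallel in sponsored search. Chen et al. [3] replace the auction that pools all keywords matched to a query by one that draws a single keyword from a matching distribution. The draw ignores the bids, so the game splits into independent auctions, and the distribution becomes a design variable.

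We use a random draw twice. In our mechanism, the counterpart of a keyword is the set of bidders whose signals are consulted, and we optimize its distribution. In our lower bound, each bidder is matched at random to the allocations that her information makes valuable. Incentive constraints decouple this match from what she receives, which forces every mechanism to choose between consulting a bidder and serving her.

**Our Results.** The paper makes the following contributions.

- (Section 3) We define PRM-VCG for an arbitrary matching distribution. The uniform distribution gives the auction of [6].
- (Section 4) We bound its welfare by the value $\lambda(\mathcal C)$ of a zero-sum game determined by the valuation class $\mathcal C$, and we solve this game for several classes.
  - (Section 4.1) For SOS valuations and $n$ bidders, $1/\lambda=n(n-1)/\lfloor n^2/4\rfloor$, which tends to 4.
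  - (Section 4.2) For $d$-SOS valuations, a mixture of two sampling rates achieves $4\sqrt d$. The same ratio holds in single-parameter settings without separability.
- (Section 5) We prove that no Bayesian incentive compatible mechanism can guarantee more than $\lambda(\mathcal C)$ in separable combinatorial auctions. Hence $4$ and $4\sqrt d$ are optimal there.

We do not determine the constant for single-parameter settings with single-dimensional signals. For SOS valuations it still lies between 2 and 4.

## 2. Preliminaries

This section fixes the model, which follows [6], and the notions of incentive compatibility.

### 2.1 Auctions with Interdependent Values

There are $m$ items and a set $N$ of $n\ge2$ bidders. Let $N_i=N\setminus\{i\}$. Bidder $k$ has a private signal $s_{kT}\ge0$ for each bundle $T$, and her *type* is the vector of these signals. Valuations are public and *separable*:
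$$v_{iT}(\mathbf s)=h_{iT}(s_{iT})+g_{iT}\big((s_{kT})_{k\ne i}\big).$$
Here $h_{iT}$ is nonnegative and strictly increasing, and $g_{iT}$ is nonnegative and nondecreasing. The empty bundle has value zero. An allocation gives disjoint bundles to the bidders, and $\mathrm{OPT}(\mathbf s)$ is the largest total value of an allocation.

We also consider *single-parameter settings*. There each bidder has one signal $s_i\ge0$ and a value $v_i(\mathbf s)\geq 0$ for being served, and the sets that can be served form a downward-closed family. The function $v_i$ is nondecreasing and is strictly increasing in $s_i$. It need not be separable.

For $d\ge1$, a function $g$ of the signals is *$d$-SOS* if, for all $k$, all $z\ge0$ and all $\mathbf s_{-k}\le\mathbf s'_{-k}$,
$$g(s_k+z,\mathbf s'_{-k})-g(s_k,\mathbf s'_{-k})\le d\,\big(g(s_k+z,\mathbf s_{-k})-g(s_k,\mathbf s_{-k})\big).$$
The case $d=1$ is called *SOS*. An instance is $d$-SOS if every $g_{iT}$ is $d$-SOS, or every $v_i$ in the single-parameter case.

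For $A\subseteq N$, let $\mathbf s_A$ be the profile obtained by setting the signals of all bidders outside $A$ to zero. The *traces* of bidder $i$ are the set functions $A\mapsto g_{iT}(\mathbf s_A)$ on subsets of $N_i$, one for each $T$ and $\mathbf s$. In a single-parameter setting they are the functions $A\mapsto v_i(\mathbf s_{A\cup\{i\}})$.

**Definition 2.1 (Signal Class).** A *signal class* is a tuple $\mathcal C=(\mathcal C_1,\dots,\mathcal C_n)$, where $\mathcal C_i$ is a family of nonnegative nondecreasing set functions on $N_i$. Each $\mathcal C_i$ contains the nonnegative constants and is closed under addition, nonnegative scaling and restriction $f\mapsto f(\,\cdot\cap Z)$. An instance is *of class $\mathcal C$* if all traces of each bidder $i$ lie in $\mathcal C_i$.

Write $f(k\mid A)=f(A\cup\{k\})-f(A)$. Let $\mathcal S_d$ be the signal class defined by
$$f(k\mid A')\le d\,f(k\mid A)\qquad\text{for all }A\subseteq A'\text{ and }k\notin A'.$$
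Every $d$-SOS instance is of class $\mathcal S_d$. Conversely, if $f$ satisfies this inequality, then $\mathbf s\mapsto f(\{k:s_k\ge1\})$ is $d$-SOS.

### 2.2 Solution Concepts

A mechanism maps reported types to a random allocation and payments. Utilities are quasi-linear. We prove upper bounds under a strong incentive requirement and lower bounds under a weak one.

In the prior-free setting, a mechanism is *ex-post incentive compatible* (IC) if, at every profile, no bidder gains in expectation by misreporting while the others are truthful. It is *ex-post individually rational* (IR) if truthful utilities are then nonnegative. It is *universally ex-post IC-IR* if it is a lottery over deterministic mechanisms with both properties. It is an $\alpha$-approximation if its expected welfare is at least $\mathrm{OPT}(\mathbf s)/\alpha$ at every profile.

In the Bayesian setting, the types of different bidders are independent, and the designer knows their distributions. A mechanism is *Bayesian incentive compatible* (BIC) if no type gains by misreporting, in expectation over the others' truthful types. It is an $\alpha$-approximation if its expected welfare is at least $\mathbb E[\mathrm{OPT}]/\alpha$.

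An ex-post IC $\alpha$-approximation is a BIC $\alpha$-approximation for every such prior.

## 3. Probabilistic Role-Match Mechanism

The only parameter of the mechanism is a *matching distribution* $\pi$ over subsets of $N$. Bidders in the sampled set are consulted, and the others may be served.

> **Algorithm 1: PRM-VCG**
>
> **Input:** Reported signals $\mathbf s$ and a matching distribution $\pi$.
>
> 1. Draw $A\sim\pi$ and let $B=N\setminus A$. Bidders in $A$ receive nothing and pay nothing.
> 2. For $i\in B$, set $w_i(T)=h_{iT}(s_{iT})+g_{iT}(\mathbf s_A)$.
> 3. Choose an allocation $(T_i)_{i\in B}$ that maximizes $\sum_{i\in B}w_i(T_i)$.
> 4. Let $W_{-i}$ be the corresponding maximum for $B\setminus\{i\}$. Charge each $i\in B$
> $$\Big(W_{-i}-\sum_{k\in B\setminus\{i\}}w_k(T_k)\Big)+\big(g_{iT_i}(\mathbf s)-g_{iT_i}(\mathbf s_A)\big).$$

In a single-parameter setting we put $w_i=v_i(\mathbf s_{A\cup\{i\}})$ and serve a feasible subset of $B$ of maximum weight, breaking ties by a fixed order on sets. A served bidder pays the infimum of $v_i(z,\mathbf s_{-i})$ over the reports $z$ with which she would be served.

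The following argument is that of [6]. We repeat it to show that it does not depend on $\pi$.

**Lemma 3.1.** *For every $\pi$, PRM-VCG is universally ex-post IC-IR.*

*Proof.* Fix $A$. A bidder in $A$ has utility zero whatever she reports. For $i\in B$, her report affects neither $W_{-i}$ nor $w_k$ for $k\in B\setminus\{i\}$. If it leads to the allocation $(T_k)$, her true utility is
$$\sum_{k\in B}w_k(T_k)-W_{-i},$$
where $w_i$ is evaluated at her true signals. A truthful report maximizes this expression. The maximum is nonnegative because she can be given the empty bundle.

In the single-parameter case, raising $s_i$ adds the same nonnegative amount to the weight of every set containing $i$ and changes no other weight. So the reports with which she is served form an upward-closed set. The price does not depend on which of them she uses. It is at most her value if her true signal is in that set, and at least her value otherwise. ∎

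## 4. Social Welfare Analysis

A bidder contributes to the estimated welfare only when she is outside $A$, and then only through the signals inside $A$. The next definition measures this tradeoff.

**Definition 4.1 (Match Value).** Let $\lambda(\pi,\mathcal C)$ be the largest $\lambda$ such that
$$\sum_{A\subseteq N_i}\pi(A)f(A)\ \ge\ \lambda f(N_i)\qquad\text{for all }i\text{ and all }f\in\mathcal C_i .$$
The *match value* of $\mathcal C$ is $\lambda(\mathcal C)=\max_\pi\lambda(\pi,\mathcal C)$.

Call a tuple $\mathbf f\in\prod_i\mathcal C_i$ *normalized* if $\sum_i f_i(N_i)=1$, and define
$$\mathrm{cut}(\mathbf f)=\max_{A\subseteq N}\ \sum_{i\notin A}f_i(A).$$

**Lemma 4.2.** *The maximum in Definition 4.1 is attained, and $\lambda(\mathcal C)=\inf\mathrm{cut}(\mathbf f)$, where the infimum is over normalized tuples.*

*Proof.* Let $\Phi(\pi,\mathbf f)=\sum_A\pi(A)\sum_{i\notin A}f_i(A)$. Summing the inequalities of Definition 4.1 over $i$ gives $\Phi(\pi,\mathbf f)\ge\lambda(\pi,\mathcal C)$ for normalized $\mathbf f$. Tuples with a single nonzero component show that $\lambda(\pi,\mathcal C)=\inf_{\mathbf f}\Phi(\pi,\mathbf f)$.

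The function $\Phi$ is bilinear, the distributions form a compact convex set, and the normalized tuples form a convex set. Under these conditions the minimax theorem [17] gives $\max_\pi\inf_{\mathbf f}\Phi=\inf_{\mathbf f}\max_\pi\Phi$. Finally, $\max_\pi\Phi(\pi,\mathbf f)=\mathrm{cut}(\mathbf f)$. ∎

**Theorem 4.3.** *On every combinatorial or single-parameter instance of class $\mathcal C$, and at every profile $\mathbf s$, the expected welfare of PRM-VCG is at least $\lambda(\pi,\mathcal C)\,\mathrm{OPT}(\mathbf s)$.*

*Proof.* Let $(T_i^*)$ be an optimal allocation, and put $f_i(A)=h_{iT_i^*}(s_{iT_i^*})+g_{iT_i^*}(\mathbf s_A)$. Then $f_i\in\mathcal C_i$ and $\sum_if_i(N_i)=\mathrm{OPT}(\mathbf s)$.

Given $A$, Step 3 could give $T_i^*$ to every $i\notin A$. True values are at least the estimates, so the welfare is at least $\sum_{i\notin A}f_i(A)$. Taking expectations and applying Definition 4.1 proves the claim.

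In the single-parameter case, let $f_i$ be the trace of $i$ at $\mathbf s$ if she belongs to the optimal set, and zero otherwise. Downward closure gives the same bound. ∎

To bound match values from above we use symmetric tuples. Let $\varphi:[0,1]\to[0,1]$ be nondecreasing with $\varphi(1)=1$, and put $f_i^\varphi(A)=\frac1n\varphi\big(\frac{|A|}{n-1}\big)$. This tuple is normalized. Since $\frac{n-r}n\le1-\frac r{n-1}+\frac1n$ for $r\le n-1$,
$$\mathrm{cut}(\mathbf f^\varphi)=\max_{0\le r\le n-1}\frac{n-r}{n}\,\varphi\Big(\frac r{n-1}\Big)\le\max_{q\in[0,1]}(1-q)\varphi(q)+\frac1n.\tag{1}$$

### 4.1 Match Value of SOS Valuations

**Theorem 4.4.** *$\lambda(\mathcal S_1)=\dfrac{\lfloor n^2/4\rfloor}{n(n-1)}$.*

*Proof.* Let $A$ be a uniformly random set of size $r=\lfloor n/2\rfloor$. Bidder $i$ is outside $A$ with probability $(n-r)/n$. In that case $A$ is a uniform $r$-subset of $N_i$.

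For submodular $f$, the average of $f$ over $t$-subsets has nonincreasing increments in $t$ and is nonnegative at $t=0$. So the average over $r$-subsets is at least $\frac r{n-1}f(N_i)$. This gives $\lambda(\mathcal S_1)\ge\frac{r(n-r)}{n(n-1)}$.

The equality in (1) with $\varphi(q)=q$, together with Lemma 4.2, gives the reverse inequality. ∎

### 4.2 Match Value of $d$-SOS Valuations

Let $A_q$ contain each bidder independently with probability $q$. The *two-rate distribution* $\pi_d$ tosses a fair coin and then draws either $A_{1/2}$ or $A_{1-p}$, where $p=\frac1{2\sqrt d}$.

The first rate works when the value builds up early as signals are added. If it does not, the $d$-SOS condition limits how much the last few signals can add, and the second rate works.

**Theorem 4.5.** *For all $d\ge1$ and $n\ge2$,*
$$\frac1{4\sqrt d}\ \le\ \lambda(\pi_d,\mathcal S_d)\ \le\ \lambda(\mathcal S_d)\ \le\ \frac1{4\sqrt d}+\frac1n .$$

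*Proof.* We first prove the left inequality. Fix $i$ and a function $f$ on $N_i$ in the class, and let $F(q)=\mathbb E[f(A_q\cap N_i)]$. Differentiating this polynomial gives
$$F'(q)=\sum_{k\in N_i}\mathbb E\big[f\big(k\mid A_q\setminus\{i,k\}\big)\big].\tag{2}$$
For $q\le q'$ we can couple the two sets so that $A_q\subseteq A_{q'}$. Hence $F'(q')\le dF'(q)$. Averaging over $q\in[0,1/2]$ and using $F(0)\ge0$ yields
$$F'(q')\le2d\,F(1/2)\qquad\text{for all }q'\ge1/2.$$
Since $p\le1/2$, we may integrate over $[1-p,1]$ and obtain
$$f(N_i)=F(1)\le F(1-p)+2dp\,F(1/2)=F(1-p)+\sqrt d\,F(1/2).$$
Whether $i\in A_q$ is independent of $A_q\cap N_i$. Therefore
$$\sum_{A\subseteq N_i}\pi_d(A)f(A)=\frac14F(1/2)+\frac p2F(1-p)=\frac{\sqrt d\,F(1/2)+F(1-p)}{4\sqrt d}\ge\frac{f(N_i)}{4\sqrt d}.$$

For the right inequality, take
$$\varphi(q)=\max\Big\{\frac q{\sqrt d},\ 1-\sqrt d\,(1-q)\Big\}.$$
All slopes of $\varphi$ lie in $[1/\sqrt d,\sqrt d]$, so $\mathbf f^\varphi$ belongs to $\mathcal S_d$. Both $(1-q)q/\sqrt d$ and $(1-q)\big(1-\sqrt d(1-q)\big)$ are at most $\frac1{4\sqrt d}$. Now apply (1) and Lemma 4.2. ∎

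**Corollary 4.6.** *PRM-VCG with $\pi_d$ is a universally ex-post IC-IR $4\sqrt d$-approximation for separable $d$-SOS combinatorial auctions and for $d$-SOS single-parameter settings.*

For a single item, the $\Omega(\sqrt d)$ lower bound of [6] shows that this order is optimal. A short proof of that bound is in the Appendix.

### 4.3 Comparison with Other Rates and Classes

The coin that selects the rate is what produces the square root. With the single rate $1-p$, the same derivative bound gives $F(1)\le\big(1+\frac{dp}{1-p}\big)F(1-p)$, and hence the ratio $\frac1p+\frac d{1-p}$. This is $2(d+1)$ at $p=1/2$, the bound of [6]. It is at least $(1+\sqrt d)^2$ for every $p$.

Two further classes have simple match values. The first is the monotone case of the $d$-self-bounding condition of [7], for $d\ge1$:
$$\sum_{k\in A}\big(f(A)-f(A\setminus\{k\})\big)\le d\,f(A)\qquad\text{for all }A.$$

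**Proposition 4.7.** *The match value of this class lies between $\frac{d^d}{(d+1)^{d+1}}$ and $\frac{d^d}{(d+1)^{d+1}}+\frac1n$.*

*Proof.* By (2), $qF'(q)$ is the expectation of the left side above at $A=A_q\cap N_i$. So $qF'(q)\le dF(q)$, which means that $F(q)/q^d$ is nonincreasing and $F(q)\ge q^dF(1)$. Drawing $A_q$ therefore guarantees $(1-q)q^d$, whose maximum is $d^d/(d+1)^{d+1}$.

Conversely, $r\big(r^d-(r-1)^d\big)\le d\,r^d$, so $\varphi(q)=q^d$ gives a tuple in the class. Apply (1) and Lemma 4.2. ∎

The second class describes SOS valuations with a known influence digraph, in which the traces of $i$ depend only on her in-neighbors.

**Proposition 4.8.** *The match value of this class is the largest $\lambda$ for which some $\pi$ satisfies $\Pr[i\notin A]\ge\lambda$ for every bidder $i$ and $\Pr[k\in A,\ i\notin A]\ge\lambda$ for every arc $k\to i$.*

*Proof.* The conditions are necessary because $\mathcal C_i$ contains the constants and the functions $\mathbf 1[k\in A]$ for in-neighbors $k$.

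For sufficiency, order the in-neighbors of $i$, and let $c_k\ge0$ be the marginal value of $k$ over its predecessors. Submodularity gives $f(A)\ge f(\emptyset)+\sum_{k\in A}c_k$, where the sum is over in-neighbors, with equality at $A=N_i$. Multiply by $\mathbf 1[i\notin A]$ and take expectations. ∎

## 5. Optimality Analysis

We now show that in combinatorial auctions the match value limits every mechanism. We impose no condition on payments, participation or running time.

**Theorem 5.1.** *Let $\mathcal C$ be a signal class, let $\mathbf f$ be a normalized tuple in it, and let $0<\delta\le1/2$. There is a separable instance of class $\mathcal C$ with $O(n^3\log(1/\delta))$ items, together with a finitely supported independent prior, such that:*

1. *$\mathbb E[\mathrm{OPT}]\ge1-\delta$;*
2. *every BIC mechanism has expected welfare at most $\mathrm{cut}(\mathbf f)+3n\delta$.*

The proof has three steps. Lemma 5.2 builds many allocations that exclude one another, which we call *projects*. We then match bidders to projects at random, and Lemma 5.3 shows that a bidder is rarely served on a project matched to her. In the last step, the bidders matched to the chosen project play the role of the set $A$ in Algorithm 1.

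The first lemma is a standard construction due to Nisan [16].

**Lemma 5.2.** *Let $K\ge2$ and $m>2n^2\ln(nK)$. There are $K$ partitions $(T_{1,o},\dots,T_{n,o})$ of the items, indexed by $o\in[K]$, such that $T_{i,o}\cap T_{k,o'}\ne\emptyset$ for all $i,k$ whenever $o\ne o'$. The $nK$ bundles are nonempty and distinct.*

*Proof.* For each $o$, assign each item to a uniformly random part, independently. Two given bundles from different partitions are disjoint with probability $(1-n^{-2})^m<(nK)^{-2}$. A union bound gives the intersection property, which implies that all bundles are nonempty.

Bundles within one partition are disjoint, hence distinct. Suppose $T_{i,o}=T_{k,o'}$ with $o\ne o'$. Then $T_{i,o}$ is disjoint from $T_{l,o'}$ for any $l\ne k$, a contradiction. ∎

**The instance.** Put $K=\lceil\delta^{-(n+1)}\rceil$ and $G=3K$, and take the bundles of Lemma 5.2 with the smallest admissible $m$. We call $T_{i,1},\dots,T_{i,K}$ the *own bundles* of bidder $i$.

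The type of bidder $k$ is a pair $(a_k,\nu_k)$, with all coordinates independent across bidders and projects.

- The *match bit* $a_{k,o}\in\{0,1\}$ equals 1 with probability $\delta$.
- The *taste* $\nu_{k,o}$ is uniform on $\{1,\dots,G\}$.

Her signal is $\nu_{k,o}/G$ for $T_{k,o}$, it is $a_{k,o}$ for $T_{i,o}$ when $i\ne k$, and it is zero for all other bundles.

For an own bundle $T$ of bidder $i$, define
$$h_{iT}(z)=\delta z,\qquad g_{iT}(\mathbf s)=f_i\big(\{k\ne i:s_{kT}\ge1\}\big).$$
For any other nonempty bundle, define $h_{iT}(z)=\delta z/G^2$ and $g_{iT}=0$. Every trace is either zero or a restriction of $f_i$, so the instance is of class $\mathcal C$.

Let $E_o=\{k:a_{k,o}=1\}$ be the set of bidders matched to project $o$. At the realized types, $g_{iT_{i,o}}=f_i(E_o\setminus\{i\})$. A match therefore makes a project valuable to the other bidders, while barely affecting the values of the bidder who holds it.

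The tastes are negligible for welfare. Their purpose is to remove ties, so that a mechanism cannot exploit a bidder's indifference in order to use her match bits.

**Lemma 5.3 (Decoupling).** *In any BIC mechanism and for every bidder $i$, the probability that $i$ receives some $T_{i,o}$ with $a_{i,o}=1$ is at most $2\delta$.*

*Proof.* Drop the index $i$ from her type $\tau=(a,\nu)$. Let $X_T(\tau)$ be the probability that she receives $T$ when she reports $\tau$ and the others are truthful. Write $X_o$ for $X_{T_{i,o}}$, and let $h_T(\tau)$ be the value of $h_{iT}$ at her signal under $\tau$.

By separability and independence, the expected utility of type $\tau$ from reporting $\tau'$ is
$$\sum_TX_T(\tau')\,h_T(\tau)+c(\tau').$$
Here $c(\tau')$ is the expected $g$-value minus the expected payment, and it does not depend on $\tau$. Adding the BIC constraints between $\tau$ and $\tau'$ in both directions gives
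$$\sum_T\big(X_T(\tau')-X_T(\tau)\big)\big(h_T(\tau')-h_T(\tau)\big)\ge0.\tag{3}$$

Fix $o$ and a type $\tau=(a,\nu)$ with $\nu_o<G$. Let $\tau'=(\mathbf 0,\nu+e_o)$, where $e_o$ is the unit vector of project $o$. The difference $h_T(\tau')-h_T(\tau)$ is as follows:

- it equals $\delta/G$ for $T=T_{i,o}$;
- it is zero for her other own bundles;
- it is at most $\delta/G^2$ in absolute value for all remaining bundles.

Since $\sum_T|X_T(\tau')-X_T(\tau)|\le2$, inequality (3) gives
$$X_o(a,\nu)\le X_o(\mathbf 0,\nu+e_o)+\frac2G.\tag{4}$$

Let $M_o(\nu)=\max_aX_o(a,\nu)$. We bound $M_o(\nu)$ by (4) when $\nu_o<G$, and by 1 when $\nu_o=G$. As $\nu_o$ is uniform and independent of the other tastes,
$$\mathbb E[M_o(\nu)]\le\mathbb E[X_o(\mathbf 0,\nu)]+\frac3G .$$
She receives at most one bundle, so $\sum_oX_o(\mathbf 0,\nu)\le1$. Hence $\sum_o\mathbb E[M_o(\nu)]\le1+3K/G=2$.

Finally, $a$ and $\nu$ are independent. The probability in the statement is therefore
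$$\sum_o\mathbb E[a_oX_o(a,\nu)]\le\sum_o\mathbb E[a_o]\,\mathbb E[M_o(\nu)]\le2\delta.\qquad∎$$

With both lemmas in hand we can prove the theorem.

*Proof of Theorem 5.1.* The number of items is $O(n^2\log(nK))=O(n^3\log(1/\delta))$.

If $E_o=N$ for some $o$, then the partition of project $o$ has welfare at least $\sum_if_i(N_i)=1$. The probability that there is no such project is $(1-\delta^n)^K\le e^{-1/\delta}\le\delta$. This proves the first claim.

For the second claim, fix a BIC mechanism and consider its realized allocation. All signals are at most 1, so the $h$-terms contribute at most $n\delta$ in total.

Let $R$ be the set of bidders who receive one of their own bundles. Only they have nonzero $g$-terms. If $R$ is nonempty, then by Lemma 5.2 their bundles all belong to the same project $o$. There are two cases.

- If $R\cap E_o=\emptyset$, the $g$-terms sum to
$$\sum_{i\in R}f_i(E_o)\le\sum_{i\notin E_o}f_i(E_o)\le\mathrm{cut}(\mathbf f).$$
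- Otherwise they sum to at most $\sum_if_i(N_i)=1$. By Lemma 5.3 and a union bound, this case has probability at most $2n\delta$.

The expected welfare is thus at most $\mathrm{cut}(\mathbf f)+2n\delta+n\delta$. ∎

Define the *optimal ratio* of a class as the infimum of all $\alpha$ such that each of its instances admits an $\alpha$-approximation. In the Bayesian setting we require this for each independent prior. Letting $\delta\to0$ in Theorem 5.1 and combining it with Lemmas 3.1 and 4.2 and Theorem 4.3 gives our main result.

**Corollary 5.4.** *For separable combinatorial auctions of any signal class $\mathcal C$, the optimal ratio is $1/\lambda(\mathcal C)$. It is the same for prior-free universally ex-post IC-IR mechanisms and for BIC mechanisms that know an independent prior. PRM-VCG attains it.*

When $\mathbf f$ belongs to $\mathcal S_d$, the instance above is $d$-SOS, as noted in Section 2.1. Theorems 4.4 and 4.5 therefore close the two gaps.

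**Corollary 5.5.** *For separable SOS combinatorial auctions with $n$ bidders, the optimal ratio is $n(n-1)/\lfloor n^2/4\rfloor$. No ratio below 4 holds for all $n$.*

**Corollary 5.6.** *For separable $d$-SOS combinatorial auctions, the supremum of the optimal ratio over $n$ is exactly $4\sqrt d$.*

The lower bound extends in three ways.

First, for Corollary 5.5 we can take $g_{iT}=\sum_{k\ne i}s_{kT}/(n(n-1))$ on own bundles, which agrees with the construction on the support of the prior. So the bound holds even for valuations that are linear in the signals.

Second, by the revelation principle, it applies to every Bayes-Nash equilibrium of every auction format.

Third, it survives free disposal. If a bidder may use any subset of what she receives, a mechanism can instead hand out only the subset that is best for her under the reported signals. This leaves truthful utilities unchanged and makes no deviation more attractive.

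## 6. Related Works

The literature closest to this paper falls into three groups.

First, economic theory has established that exact efficiency is generally out of reach. Jehiel and Moldovanu [12] show this for Bayesian implementation with multi-dimensional signals, and Jehiel et al. [11] show how restrictive ex-post implementation is. Lemma 5.3 rests on an observation that underlies [12]: with independent types, an allocation can barely respond to information that does not affect its holder's own preferences. Theorem 5.1 determines the worst-case welfare cost of this constraint.

Second, a line of work studies approximation. Eden et al. [5] show that without assumptions on the signals, nothing beats a ratio of $n$ even for one item. The closest work to ours is [6], from which we take the model, the estimates and the payment rule. For a single item with SOS valuations, the ratio is 2 with binary signals [2] and at most 3.315 in general [14]; see [13] for a recent account. Constant ratios are also known for private valuation functions [7], excludable public projects [4] and online settings [8]. Our hard instance is in essence an excludable public project. Our contributions relative to this line are the two-rate distribution, the characterization by the match value, and the matching lower bound.

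Third, several mechanisms use a random draw to separate incentives. Random sampling auctions go back to Goldberg, Hartline and Wright [10]. Chen et al. [3] draw a keyword for each query and raise the optimization of the matching probabilities as a question, which parallels our treatment of $\pi$ as the design variable. In impartial selection, the random partition mechanism of Alon et al. [1] loses a factor of 4 for the same reason as uniform sampling does here. Fischer and Klimm [9] reduce that loss to 2 when one agent is selected. Corollary 5.5 shows that combinatorial auctions admit no such improvement.

## 7. Conclusion

We have shown that in separable combinatorial auctions with interdependent values, an optimal mechanism needs only a lottery over which bidders to consult. Knowing an independent prior and weakening the incentive requirement do not improve the worst case. Tables I and II list the resulting ratios, taken over all $n$.

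**Table I. Separable combinatorial auctions with multi-dimensional signals**

| Valuations | Bounds in [6] | Optimal ratio |
|---|---|---|
| SOS | between $2$ and $4$ | $4$ |
| $d$-SOS | between $\Omega(\sqrt d)$ and $2(d+1)$ | $4\sqrt d$ |
| $d$-self-bounding | not considered | $(d+1)^{d+1}/d^d$ |

**Table II. Single-parameter downward-closed settings, ex-post IC**

| Valuations | Bounds in [6] | This paper |
|---|---|---|
| $d$-SOS | between $\Omega(\sqrt d)$ and $2(d+1)$ | $\Theta(\sqrt d)$, at most $4\sqrt d$ |

Several questions lie beyond our results. First, the lower bound uses multi-dimensional signals, so it does not decide the constant for single-parameter settings or for one item. Second, it uses complementary items, and the optimal constant may be smaller for unit-demand or submodular bidders. Third, PRM-VCG solves a welfare maximization problem exactly, and we have not studied what can be achieved in polynomial time.

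## Appendix: The Single-Item Lower Bound

For completeness, we prove the known bound [6] that complements Corollary 4.6.

**Proposition A.1.** *For every $d\ge1$ there is a single-item $d$-SOS instance on which no ex-post IC mechanism has ratio below $\sqrt d/2$.*

*Proof.* Let $n=\lceil\sqrt d\rceil+1$, and choose $\eta>0$ with $n-2+\eta\le\sqrt d$. Let $r_i$ be the number of bidders $k\ne i$ with $s_k\ge1$, and put
$$v_i(\mathbf s)=\eta s_i+r_i+(d-1)\,\mathbf 1[r_i=n-1].$$
When another bidder's signal crosses 1, the value $v_i$ rises by either 1 or $d$. The effect of $s_i$ does not depend on the other signals. So $v_i$ is $d$-SOS.

At the all-ones profile, some bidder $i$ wins with probability at most $1/n$. Her value is strictly increasing in $s_i$, so ex-post IC implies the same bound after $s_i$ is lowered to 0. At that profile her value is $n-2+d\ge d$, and every other bidder has value $n-2+\eta$. The expected welfare is at most $n-2+\eta+d/n\le2\sqrt d$, while the optimum is at least $d$. ∎
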